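# The optimal constant in the Hu–Liu bound for the least eigenvalue of Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Liu proved that the least normalized adjacency eigenvalue of a non-bipartite Cayley graph of degree $d$ and vertex expansion $h$ is at least $-1+ch^2/d$. We show that the optimal constant is $c=1/4$, also for vertex-transitive graphs. For all sufficiently small $h$ we prove a stronger inequality, with leading constant $\pi^2/16$, in which equality holds exactly for odd cycles. We also extend the theorem to directed graphs, where the correct order is $h^4/d$.

## 1. Introduction

Graphs are finite, simple and connected, with $N\ge2$ vertices. Let $G=(V,E)$ be $d$-regular with adjacency matrix $A$, and let $t_1\le\dots\le t_{N-1}<t_N=1$ be the eigenvalues of $A/d$. Write $\partial S$ for the set of vertices outside $S$ with a neighbour in $S$, and put
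$$h=h_{out}=\min_{0<|S|\le N/2}\frac{|\partial S|}{|S|},\qquad a=d(1-t_{N-1}),\qquad b=d(1+t_1).$$
Note that $h\le\lceil N/2\rceil/\lfloor N/2\rfloor\le2$.

### Known results

Breuillard, Green, Guralnick and Tao [3] showed that for non-bipartite Cayley graphs, expansion keeps $t_1$ away from $-1$. Quantitative versions were given by Biswas [2] and by Moorman, Ralli and Tetali [9], among others. The main theorem of Hu and Liu [6] states that the nontrivial eigenvalues of a non-bipartite Cayley graph lie in
$$\Big[-1+\frac{ch^2}{d},\ 1-\frac{Ch^2}{d}\Big]\tag{1}$$
for absolute constants $c,C>0$. Their proof gives $c=1/640000$. They also treat vertex-transitive graphs and Cayley sum graphs.

Li and Liu [8] and Saha [10] then compared $b$ with $a$ directly. The strongest such result is due to Ding, Hu, Liu and Zhou [4]. They prove $b\ge\min\{2,a/4\}$ for a class containing all these graphs, and show that the order of $d$ at the lower end of (1) is optimal. Combined with Alon's inequality $a\ge h^2/(4+2h^2)$ [1], their theorem gives
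$$b\ge\frac{h^2}{16+8h^2}.$$
To my knowledge, $1/16$ was the best leading constant available for $b/h^2$, even as $h\to0$.

### New results

**Theorem 1.** Every vertex-transitive graph satisfies $a\ge h^2/2$. If it is not bipartite, then $b\ge h^2/4$, with equality exactly for the triangle. Hence its nontrivial eigenvalues lie in
$$\Big[-1+\frac{h^2}{4d},\ 1-\frac{h^2}{2d}\Big],$$
and $c=1/4$ is the optimal constant in (1).

**Theorem 2.** There is an absolute constant $h_0>0$ such that every non-bipartite vertex-transitive graph with $h\le h_0$ satisfies
$$b\ \ge\ 2-2\cos\frac{\pi h}{4+h},\tag{2}$$
with equality if and only if it is an odd cycle. In particular, as $h\to0$ and uniformly in $d$,
$$b\ge\Big(\frac{\pi^2}{16}-o(1)\Big)h^2 .$$
The constant $\pi^2/16$ is optimal for Cayley graphs of each fixed degree $d\ge2$. Moreover, $a\ge(\pi/2-o(1))h^2$ for all vertex-transitive graphs.

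For a digraph, let $h$ denote the vertex expansion of the underlying simple graph. Write $\|\cdot\|$ for the distance to the nearest integer.

**Theorem 3.** Let $A$ be the adjacency matrix of a strongly connected, aperiodic, vertex-transitive digraph of out-degree $d$. Let $z=|z|e^{2\pi i\tau}\ne1$ be an eigenvalue of $A/d$. Then for every integer $q\ge1$,
$$h\le 8\|q\tau\|+4q\sqrt{d(1-|z|)}.\tag{3}$$
Consequently
$$|z|\le1-\frac{h^4}{2^{14}d}.$$
The order $h^4/d$ is optimal for Cayley digraphs of every out-degree $d\ge2$.

For real $z$, taking $q=2$ in (3) recovers the order $h^2/d$ of (1).

I do not know whether (2) holds for all $h$. The best constant $C$ in (1) is not determined here: it lies between $1/2$ and the value $3/4$ given by the triangle. The proofs use transitivity, so they do not cover Cayley sum graphs.

### Method

An irreducible subspace of the least eigenspace maps the graph equivariantly to a sphere $S^{m-1}$. The case $m=1$ is treated as in [8], and we solve the case $m=2$ exactly. For $m\ge3$ we pass to the upper gap through $a\le\frac{2m}{m-1}b$, a special case of [4, Theorem 1.1].

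The main new ingredient is a vertex Cheeger inequality for transitive graphs (Proposition 11). It comes from measuring the flux of a random eigenfunction through its nodal cut, which is a random hyperplane cut in the sense of Goemans and Williamson [5].

## 2. Eigenmaps

In Sections 2–5, $G$ is vertex-transitive, $\Gamma=\operatorname{Aut}(G)$ and $L=dI-A$. We write $\mu$ both for the uniform probability measure on $V$ and for the average over $V$. For a scalar- or vector-valued function $f$, put
$$\mathcal E(f)=\frac1N\sum_{\{x,y\}\in E}|f(x)-f(y)|^2=\mu(\langle f,Lf\rangle).$$
Matrices carry the Frobenius norm.

Let $W$ be a $\Gamma$-invariant subspace, of dimension $m\ge1$, of the real eigenspace of $A$ for an eigenvalue $\lambda\ne d$. Choose an $L^2(\mu)$-orthonormal basis $f_1,\dots,f_m$ of $W$ and put $F=m^{-1/2}(f_1,\dots,f_m)^{\mathsf T}$. Then $F(\gamma x)=R(\gamma)F(x)$ for a representation $R:\Gamma\to O(m)$. By transitivity $|F|$ is constant, so
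$$|F|=1,\qquad \sum_{y\sim x}F(y)=\lambda F(x),\qquad \mu(F)=0,\qquad \mu(FF^{\mathsf T})=I/m.\tag{4}$$
We call $F$ an *eigenmap of dimension $m$ for $\lambda$*, and call it *irreducible* if $W$ is irreducible over $\mathbb R$. Every eigenvalue $\lambda\neq d$ has an irreducible eigenmap. The image $F(V)$ is one orbit of $R(\Gamma)$, and all fibres have the same size. Write $\rho_{xy}=\langle F(x),F(y)\rangle$.

**Lemma 4** (cf. [8] and [4]).

(a) If $m=1$, then $d+\lambda$ and $d-\lambda$ are even integers.

(b) Suppose $\lambda=b-d$ and $m\ge2$. Then $Q=FF^{\mathsf T}-I/m$ satisfies
$$\mu(Q)=0,\qquad \mathcal E(Q)\le\frac{2m}{m-1}\,b\,\mu(|Q|^2).$$
Hence $L$ has an eigenvalue $a'$ with $a\le a'\le\frac{2m}{m-1}b$ that has a $\ker R$-invariant eigenfunction.

*Proof.* (a) Here $F=\pm1$. The numbers $d+\lambda$ and $d-\lambda$ are twice the numbers of neighbours of a vertex with the same sign and with the opposite sign.

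(b) We have $|Q|^2=1-1/m$ and
$$|Q(x)-Q(y)|^2=2(1-\rho_{xy}^2)\le4(1+\rho_{xy}).$$
Since $\sum_{y\sim x}(1+\rho_{xy})=b$, this gives $\mathcal E(Q)\le2b$. The entries of $Q$ lie in the $L$-invariant space of $\ker R$-invariant functions of mean zero. Let $a'$ be the least eigenvalue of $L$ on that space. ∎

**Lemma 5.** Let $f\neq0$ be a real function of mean zero with at most $k$ distinct translates $f\circ\gamma$, $\gamma\in\Gamma$. Then $\mathcal E(f)\ge(2-2\cos(\pi/k))\,\mu(f^2)$.

*Proof.* We may assume that there are exactly $k$ translates $f_1,\dots,f_k$. By transitivity, the multiset $\{f_1(x),\dots,f_k(x)\}$ does not depend on $x$. List it as $c_1\le\dots\le c_k$. Then $\sum c_j=0$ and $\sum c_j^2=k\mu(f^2)$, and each $f_i$ takes all the values $c_j$.

Suppose $c_j<t<c_{j+1}$. The set $U(x)=\{i:f_i(x)>t\}$ has constant size but is not constant. By connectivity and transitivity, every $x$ has a neighbour $y$ with $U(y)\ne U(x)$. So at least $N/2$ edges cross the level $t$ for at least two of the $f_i$. All translates have the same number of crossing edges, so $f$ has at least $N/k$ of them.

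The square of a difference of values of $f$ is at least the sum of the squares of the gaps it crosses. Therefore
$$\mathcal E(f)\ge\frac1k\sum_j(c_{j+1}-c_j)^2\ge\Big(2-2\cos\frac\pi k\Big)\frac1k\sum_jc_j^2 .$$
The last step is the Laplacian spectral gap of the path on $k$ vertices. ∎

**Lemma 6.** Suppose $F$ is an irreducible eigenmap of dimension $3$. Then $N$ is even. If $\lambda=b-d$, then also $3b\ge2-\sqrt3$.

*Proof.* We use the classical list of finite subgroups of $O(3)$. The irreducible ones are the seven polyhedral groups. Each contains the half-turns about three orthogonal axes, and each lies in the full symmetry group of a cube or of an icosahedron.

These half-turns generate a group of order $4$ with no fixed point on $S^2$. So $|F(V)|$ is even, and hence so is $N$.

Now let $\lambda=b-d$, and let $Q$ be as in Lemma 4. In the cube case, choose coordinates in which $R(\Gamma)$ consists of signed permutation matrices. Then each entry of $Q$ has at most six translates.

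In the icosahedral case, let $v_1,\dots,v_6$ be unit vectors along the six long diagonals. Since $\langle v_i,v_j\rangle^2=1/5$ for $i\ne j$, the matrices $M_i=v_iv_i^{\mathsf T}-I/3$ form a regular simplex in the five-dimensional space of traceless symmetric matrices. Thus $\sum_i\langle M_i,X\rangle^2=\frac45|X|^2$ on that space. The six functions $\langle M_i,Q\rangle$ are permuted by $\Gamma$.

Apply Lemma 5 with $k=6$ to the entries of $Q$ in the first case, and to these six functions in the second. Summing gives $\mathcal E(Q)\ge(2-\sqrt3)\mu(|Q|^2)$. Lemma 4(b) finishes the proof. ∎

## 3. Maps to the circle

**Lemma 7.** Let $\phi:V\to\mathbb R/2\pi\mathbb Z$ have a distribution invariant under rotation by $2\pi/n$, where $n\ge2$. Suppose $u,v:V\to[0,\infty)$ satisfy $\phi(y)\in\phi(x)+[-v(x),u(x)]$ whenever $y\sim x$. Then
$$h\le\frac n{n-1}\cdot\frac{\mu(u+v)}\pi .$$

*Proof.* Take a uniformly random half-open arc of length $2\pi\lfloor n/2\rfloor/n$, and let $S$ be its preimage. Then
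$$\mu(S)=\frac{\lfloor n/2\rfloor}{n}\in\Big[\frac{n-1}{2n},\frac12\Big].$$
If $x\in\partial S$, then the arc begins in $\phi(x)+[0,u(x)]$ or ends in $\phi(x)+[-v(x),0]$. This has probability at most $(u(x)+v(x))/2\pi$. Take expectations in $h\mu(S)\le\mu(\partial S)$. ∎

**Proposition 8.** Suppose $G$ is non-bipartite and has an eigenmap of dimension $2$ for $b-d$. Then (2) holds. If equality holds and $h<2$, then $G$ is an odd cycle.

*Proof.* The right side of (2) is at most $1$, and is less than $1$ if $h<2$. So we may assume that $b=2-2\cos\theta$ with $0<\theta<\pi/3$. Inequality (2) then reads
$$h\le\frac{4\theta}{\pi-\theta}.$$

Identify $\mathbb R^2$ with $\mathbb C$. For $y\sim x$, write $F(y)=-e^{i\alpha_{xy}}F(x)$ with $|\alpha_{xy}|\le\pi$. By (4),
$$\sum_{y\sim x}(1-\cos\alpha_{xy})=b\in(0,1),\qquad\sum_{y\sim x}\sin\alpha_{xy}=0.\tag{5}$$
So $|\alpha_{xy}|<\pi/2$, and both signs occur at each $x$. Put
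$$u(x)=2\max_{y\sim x}\alpha_{xy}>0,\qquad v(x)=-2\min_{y\sim x}\alpha_{xy}>0 .$$
Convexity of $1-\cos$ on $[0,\pi/2]$ and (5) give $u+v\le4\theta$.

Let $\phi=\arg F^2$, so that $\phi(y)=\phi(x)+2\alpha_{xy}$. The map $\phi$ is equivariant for an action of $\Gamma$ on the circle through a finite group of isometries. Let $n$ be the number of rotations in that group. Then $\phi(V)$ consists of one or two regular $n$-gons, and all fibres of $\phi$ have the same size.

*Case 1: $\theta\ge\pi/n$.* Then $n\ge4$, and Lemma 7 gives
$$h\le\frac{4\theta}{\pi-\pi/n}\le\frac{4\theta}{\pi-\theta}.$$

*Case 2: $\theta<\pi/n$.* Put $\omega=2\pi/n$, so that $u+v<2\omega$ everywhere. If $\phi(V)$ were one $n$-gon, we would have $u,v\ge\omega$. So it consists of two $n$-gons, which every reflection in the group exchanges.

Fix $x$, and let $g$ be the gap following $\phi(x)$ in $\phi(V)$. Then
$$u(x)\in\{g,\ \omega,\ \omega+g,\dots\},\qquad v(x)\in\{\omega-g,\ \omega,\ 2\omega-g,\dots\}.$$
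Since their sum is less than $2\omega$, both are at most $\omega$.

Suppose $u(x)=\omega$, attained at the neighbour $y$. An automorphism $\gamma$ with $\gamma y=x$ preserves each $n$-gon, so it acts as a rotation. The neighbour $\gamma x$ of $x$ then shows that $v(x)\ge\omega$, a contradiction. Likewise $v(x)\ne\omega$.

Thus $u(x)=g$ and $v(x)=\omega-g$. It follows that $4\theta\ge\omega$, and that each edge maps to equal or consecutive points of $\phi(V)$. The preimage of $n$ consecutive points has measure $1/2$, and its boundary has measure at most $1/n$. Hence $h\le2/n\le4\theta/\pi$, and (2) is strict.

*Equality.* Equality forces Case 1, with $\theta=\pi/n$ and $u+v=4\theta$ everywhere. By (5) and strict convexity, each vertex then has one angle $\theta$, one angle $-\theta$, and all other angles zero. By connectivity, $\phi$ has exactly $n$ fibres, say of size $k$. Each vertex has one neighbour in each adjacent fibre, and its other neighbours lie in its own fibre.

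Form a set of size $\lfloor nk/2\rfloor$ from consecutive fibres and part of the next one. Its boundary has at most $2k$ vertices. So
$$\frac4{n-1}=h\le\frac{4k}{nk-1},$$
which forces $k=1$. Thus $G$ is a cycle, and it is odd because $G$ is non-bipartite. ∎

The next lemma uses Jordan's theorem [7]: every finite subgroup of $GL_m(\mathbb C)$ has an abelian subgroup of index at most $J$, where $J$ depends only on $m$.

**Lemma 9.** Fix $m$. Let $R:\Gamma\to O(m)$ be a representation, and let $a'>0$ be an eigenvalue of $L$ with a $\ker R$-invariant eigenfunction. Then
$$a'\ge(\pi^2/4-o(1))h^2\qquad\text{as }a'\to0,$$
where the $o(1)$ term depends only on $m$ and $a'$.

*Proof.* The group $R(\Gamma)$ acts on the space of complex $\ker R$-invariant eigenfunctions for $a'$. By Jordan's theorem, this space contains some $\zeta\neq0$ such that $\zeta\circ\gamma=\chi(\gamma)\zeta$ for all $\gamma$ in a subgroup $H\le\Gamma$ of index at most $J$. Here $\chi$ is a character of $H$, of order $n$, say. Normalize so that $\max|\zeta|=1$.

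The group $H$ has at most $J$ orbits on $V$, each of measure at least $1/J$. The function $x\mapsto\sum_{y\sim x}|\zeta(x)-\zeta(y)|^2$ is $H$-invariant and has mean at most $2a'$. So $\zeta$ changes by at most $\eta=\sqrt{2Ja'}$ along each edge. Connectivity now has two consequences.

- Since $|\zeta|$ takes at most $J$ values, $|\zeta|\ge1-J\eta$ everywhere.
- Since $\mu(\zeta)=0$, two values of $\zeta$ are at distance at least $1$. There are at most $Jn$ values, so $Jn\eta\ge1$. Thus $n\to\infty$ as $a'\to0$.

Let $\phi=\arg\zeta$. Its distribution is invariant under rotation by $2\pi/n$. Along an edge $xy$ it changes by at most $(1+o(1))|\zeta(x)-\zeta(y)|$. The least admissible $u,v$ in Lemma 7 therefore satisfy
$$\mu(u+v)^2\le2\mu(u^2+v^2)\le(4+o(1))a' .$$
Lemma 7 gives $h\le(2/\pi+o(1))\sqrt{a'}$. ∎

## 4. The flux through a random nodal cut

In this section $F$ is an eigenmap of dimension $m\ge2$ for $d-a$. Regard $\mathbb R^m$ as a subspace of some $\mathbb R^M$. Let $g\in\mathbb R^M$ be a standard Gaussian vector or a uniform random unit vector, and put
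$$f(x)=\langle g,F(x)\rangle,\qquad s=|\mu(\operatorname{sgn}f)| .$$
Then $Lf=af$, and almost surely $f$ has no zeros. Each $f(x)$ has the law of the coordinate $g_1$. Let $D$ be the maximum of the density of $|g_1|$, and put $\kappa=1/(D\,\mathbb E|g_1|)$. We use the following four laws.

| law of $g$ | density of $\lvert g_1\rvert$ | $\kappa$ |
|---|---|---|
| uniform on $S^2$ | $1$ on $[0,1]$ | $2$ |
| uniform on $S^3$ | $\frac4\pi\sqrt{1-t^2}$ | $3\pi^2/16$ |
| uniform on $S^6$ | $\frac{15}8(1-t^2)^2$ | $128/75$ |
| Gaussian | $\sqrt{2/\pi}\,e^{-t^2/2}$ | $\pi/2$ |

**Lemma 10.** We have $\mathbb Es\le\sigma_m$, where
$$\sigma_m^2=\frac2\pi\Big(\frac{m-1}{6m^2}+\frac{\pi/2-7/6}{m+1}\Big).$$
The numbers $\sigma_m$ decrease to $0$.

*Proof.* A random hyperplane separates $F(x)$ from $F(y)$ with probability $(\arccos\rho_{xy})/\pi$. So $\mathbb Es^2$ is the average of $\frac2\pi\arcsin\rho_{xy}$ over all pairs $(x,y)$.

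By (4), the averages of $\rho$ and $\rho^2$ are $0$ and $1/m$. Averaging the inequality $(1-\rho)(m\rho+1)^2\ge0$ shows that the average of $\rho^3$ is at most $(m-1)/m^2$.

The Taylor series of $\arcsin$ contains only odd powers, with positive coefficients of sum $\pi/2$. Also $\rho\le\frac{m\rho+1}{m+1}$ on $[0,1]$. Hence, on $[-1,1]$,
$$\arcsin\rho\le\rho+\frac{\rho^3}6+\Big(\frac\pi2-\frac76\Big)\Big(\frac{m\rho+1}{m+1}\Big)^2 .$$
The last square has average $1/(m+1)$. So $\mathbb Es^2\le\sigma_m^2$. ∎

Put $\varepsilon=0$ if $N$ is even, and $\varepsilon=1/N$ if $N$ is odd.

**Proposition 11.** Suppose $\mathbb Es\le\sigma<1$. Put $p=(1-\sigma)/2$, and let $r$ satisfy
$$\frac p{1+h}\le r\le\max\Big\{\frac p{1+h},\ \frac12-\frac{\sigma+(1+h)\varepsilon}{2h}\Big\}.$$
Then
$$\frac a{h^2}\ge\kappa\Big[(p+r)^2+\frac{(p-r)_+^2}{h}\Big].\tag{6}$$
In particular, the smallest and the largest choice of $r$ give
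$$\frac a{h^2}\ge\kappa(1-\sigma)^2\,\frac{4+h}{4+4h},\tag{7}$$
$$\frac a{h^2}\ge\kappa\Big(1-\frac{1+h}{2h}(\sigma+\varepsilon)\Big)_+^2.\tag{8}$$

*Proof.* Fix a sample $f$ with no zeros. Replacing $f$ by $-f$ changes neither $|f|$ nor $s$. So we may assume that $S=\{f>0\}$ has measure $(1-s)/2$. Put
$$P=h\mu(S),\qquad P'=\mu(\partial(V\setminus S)).$$

*Two bounds on $P'$.* The boundary of $S\setminus\partial(V\setminus S)$ lies in $\partial(V\setminus S)$. So $P'\ge h(\mu(S)-P')$, that is, $P'\ge P/(1+h)$.

Next choose $X\subseteq V\setminus S$ of size $\lfloor N/2\rfloor$. The set $X\cup\partial X$ has measure at least $(1+h)(1-\varepsilon)/2$, and it lies in $(V\setminus S)\cup\partial(V\setminus S)$. So
$$P'\ge\frac{h-s-(1+h)\varepsilon}2 .$$
Taking expectations, we have $\mathbb EP\ge hp$ and $\mathbb EP'\ge hr$.

*The flux.* Call an edge between $S$ and $V\setminus S$ a cut edge. For $t\ge0$, let $Ne_+(t)$ be the number of cut edges whose end in $S$ has $|f|>t$. Define $e_-(t)$ in the same way using the end outside $S$. Summing $Lf=af$ over $S$, and using $\mu(f)=0$, gives
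$$\frac a2\,\mu(|f|)=\frac1N\sum_{\text{cut edges }xy}\big(|f(x)|+|f(y)|\big)=\int_0^\infty(e_++e_-)\,dt.\tag{9}$$

Let $\nu_\pm(t)=\mu(0<\pm f\le t)$ and $\nu=\nu_++\nu_-$. Every vertex of $\partial S$ or of $\partial(V\setminus S)$ lies on a cut edge, so
$$e_-\ge P-\nu_-,\qquad e_+\ge P'-\nu_+ .$$
The boundary of $\{f>t\}$ has measure at least $P-h\nu_+$. Its part inside $S$ has measure at most $\nu_+$. Its remaining vertices lie on distinct edges counted by $e_+$. So also
$$e_+\ge P-(1+h)\nu_+ .$$
Together these give
$$e_++e_-\ge\max\{0,\ P+P'-\nu,\ 2P-(1+h)\nu\}.$$

*Averaging.* Since $\mathbb E\nu(t)=\Pr(|g_1|\le t)\le Dt$,
$$\begin{aligned}\mathbb E(e_++e_-)&\ge\max\{0,\ h(p+r)-Dt,\ 2hp-(1+h)Dt\}\\&=\big(h(p+r)-Dt\big)_++h\big(p-r-Dt\big)_+ .\end{aligned}$$
The equality holds because $p-r\le hr\le h(p+r)$. Take expectations in (9) and integrate:
$$\frac a2\,\mathbb E|g_1|\ge\frac{h^2(p+r)^2+h(p-r)_+^2}{2D}.$$
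This is (6). For (7), use the identity $(2+h)^2+h=(1+h)(4+h)$. For (8), drop the second term in (6). ∎

**Corollary 12.** Suppose $a<1$.

1. We have $a\ge0.97\,\frac{4+h}{4+4h}\,h^2$.
2. If $N$ is even or $N\ge17$, then $a>\frac23h^2$.
3. If $N$ is even and $h\ge0.597$, then $a>\frac34h^2$.

*Proof.* Choose an irreducible eigenmap $F$ for $d-a$. By Lemma 4(a), its dimension $m$ is at least $2$.

Suppose first that $m=2$. By irreducibility, the rotation subgroup of $R(\Gamma)$ has order $n\ge3$. If $n=3$, then $R(\Gamma)$ preserves an equilateral triangle centred at the origin. For a vertex $w$ of this triangle, the eigenfunction $\langle w,F\rangle$ has three translates. Lemma 5 then gives $a\ge1$, contrary to assumption. So $n\ge4$. A generic line through the origin splits each regular $n$-gon as evenly as possible, so $s\le1/5$ almost surely.

For $m\ge3$ we use Lemma 10. This gives the admissible values of $\sigma$ in the table below. The last three columns are rounded down. In column B we take $\varepsilon=1/17$, except when $m=3$, where $\varepsilon=0$ by Lemma 6.

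| $m$ | $\kappa$ | $\sigma$ | A: $\kappa(1-\sigma)^2$ | B: $\kappa(1-\frac{17}{14}(\sigma+\varepsilon))^2$ | C: $\kappa(1-1.338\sigma)^2$ |
|---|---|---|---|---|---|
| $3$ | $2$ | $0.297$ | $0.988$ | $0.817$ | not used |
| $4$ | $3\pi^2/16$ | $0.268$ | $0.991$ | $0.673$ | $0.761$ |
| $5,6,7$ | $128/75$ | $0.245$ | $0.972$ | $0.679$ | $0.771$ |
| $2$ or $\ge8$ | $\pi/2$ | $0.201$ | $1.002$ | $0.735$ | $0.839$ |

Part 1 follows from (7) and column A.

For $h\le0.7$, part 2 follows from part 1, since $0.97\cdot4.7/6.8>2/3$. For $h\ge0.7$ we have $\frac{1+h}{2h}\le\frac{17}{14}$, so part 2 follows from (8) and column B.

In part 3 we have $\varepsilon=0$ and $\frac{1+h}{2h}\le1.338$. If $m\ne3$, use (8) and column C. If $m=3$ and $h\ge0.7$, use (8) and column B. If $m=3$ and $0.597\le h\le0.7$, then $p=0.3515$ and the value $r=1/4$ is admissible in (6). This gives
$$\frac a{h^2}\ge2\Big(0.6015^2+\frac{0.1015^2}{0.7}\Big)>0.753 .\qquad∎$$

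## 5. Proofs of Theorems 1 and 2

The odd cycle $C_n$ has $h=4/(n-1)$ and $b=2-2\cos(\pi/n)$, so it attains equality in (2). In particular, the triangle has $h=2$ and $b=1=h^2/4$.

### Proof of Theorem 1

*The upper gap.* If $h>4/3$, then $N\in\{3,5\}$ and $G$ is $K_3$ or $K_5$. In that case $a=N>h^2/2$. If $h\le4/3$, the bound $a\ge h^2/2$ is immediate when $a\ge1$, and follows from Corollary 12(1) when $a<1$.

*The lower gap.* Let $G$ be non-bipartite, so that $b>0$. Take an irreducible eigenmap for $b-d$, of dimension $m$.

**Case $m=1$.** Lemma 4(a) gives $b\ge2>h^2/4$.

**Case $m=2$.** The function $\psi(h)=\sin\frac{\pi h}{2(4+h)}$ is strictly concave on $[0,2]$, and it equals $h/4$ at both ends. Proposition 8 gives $b\ge4\psi(h)^2\ge h^2/4$. Equality requires $h=2$, and hence $N=3$.

**Case $m=3$.** Suppose $b\le h^2/4$. By Lemma 6, $N$ is even and $h^2\ge\frac43(2-\sqrt3)$. So $0.597<h\le1$. Lemma 4(b) gives $a\le3b\le\frac34h^2<1$. This contradicts Corollary 12(3).

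**Case $m\ge4$.** Suppose $b\le h^2/4$. Since $N\ge5$, we have $h\le3/2$ and $b\le9/16$.

If $N$ is odd, then $d$ is even. Also $d\ne2$, because the eigenvalues of a cycle have multiplicity at most two. So $d\ge4$, and
$$N=\frac{\operatorname{tr}A^2}d\ge d+\frac{4(d-9/16)^2}d>15 .$$
Thus $N$ is even or $N\ge17$, and so $h\le9/8$. Lemma 4(b) gives $a\le\frac83b\le\frac23h^2<1$. This contradicts Corollary 12(2). ∎

### Proof of Theorem 2

*The upper gap.* Suppose that for some $\delta>0$ there is a sequence of graphs with $h\to0$ and $a\le(\pi/2-\delta)h^2$. Then $a\to0$. Choose an eigenmap for $d-a$ on each graph. After passing to a subsequence, its dimension is either constant or tends to infinity.

In the first case, Lemma 9 gives $a\ge(\pi^2/4-o(1))h^2$. In the second, Lemma 10 and (7) with Gaussian $g$ give $a\ge(\pi/2-o(1))h^2$. Both are contradictions. Hence
$$a\ge(\pi/2-o(1))h^2\qquad\text{as }h\to0.\tag{10}$$

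*The lower gap.* Take an irreducible eigenmap for $b-d$, of dimension $m$. If $m=1$, then $b\ge2$ and (2) is strict. If $m=2$, Proposition 8 gives (2) and its equality case.

The right side of (2) is less than $\pi^2h^2/16$. It therefore suffices to rule out a sequence of graphs with $h\to0$, $m\ge3$ and $b\le\pi^2h^2/16$. After passing to a subsequence, one of the following holds throughout.

- The dimension $m$ is constant and equal to $3$ or $4$. Then the eigenvalue $a'$ of Lemma 4(b) is at most $3b\le3\pi^2h^2/16$. This contradicts Lemma 9.
- We have $m\ge5$. Then $a\le\frac52b\le5\pi^2h^2/32$. This contradicts (10), because $5\pi<16$.

*Optimality in each degree.* For $d=2$, use odd cycles. For $d\ge3$, let $G$ be the Cartesian product of an odd cycle $C_n$ with $K_{d-2,d-2}$. It is a non-bipartite Cayley graph of degree $d$, with $b=2-2\cos(\pi/n)$.

Put $k=2(d-2)$, and call the copies of $K_{d-2,d-2}$ layers. Let $|S|\le N/2$. A layer that misses $\partial S$ is either contained in $S$ or disjoint from $S\cup\partial S$.

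If both kinds of layer occur, each of the $k$ copies of $C_n$ contains two vertices of $\partial S$. Then $|\partial S|\ge2k\ge4|S|/n$. Otherwise $\partial S$ meets every layer that meets $S$, or every layer that meets $V\setminus S$. Then $|\partial S|\ge|S|/k$.

For $n\ge4k$ we conclude that $h\ge4/n$, and therefore $b\le\pi^2/n^2\le\pi^2h^2/16$. Finally, $h\to0$ as $n\to\infty$, by Theorem 1. ∎

## 6. Proof of Theorem 3

Put $\beta=d(1-|z|)$. Apply the construction of Section 2 to the complex eigenspace of $z$, of dimension $m$, using the automorphism group of the digraph. It gives an equivariant map $F$ to the unit sphere of $\mathbb C^m$, with $\mu(FF^*)=I/m$. The eigenvalue equation gives, for every $x$,
$$\sum_{y:\,x\to y}|F(y)-e^{2\pi i\tau}F(x)|^2=2\beta.\tag{11}$$

**Case $m\ge2$.** Let $Q=FF^*-I/m$. Then $\mu(Q)=0$, $|Q|^2\ge1/2$, and
$$|Q(x)-Q(y)|^2\le4\big(1-|\langle F(x),F(y)\rangle|\big)\le2|F(y)-e^{2\pi i\tau}F(x)|^2 .$$
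So $\mathcal E(Q)\le4\beta$ on the underlying graph, which therefore has $a\le8\beta$. Theorem 1 gives $h\le4\sqrt\beta$, and (3) follows.

**Case $m=1$.** The group acts on $F$ through a character, of order $n$, say. After multiplication by a constant, $F$ is uniformly distributed on the $n$-th roots of unity. For an arc $x\to y$, write
$$F(y)/F(x)=e^{i(2\pi\tau+\alpha_{xy})},\qquad|\alpha_{xy}|\le\pi .$$
By (11), $|\alpha_{xy}|\le\frac\pi2\sqrt{2\beta}\le\pi\sqrt\beta$.

If all these ratios were equal, then $|z|=1$. By the Perron–Frobenius theorem and aperiodicity, this would force $z=1$. So two of the ratios are distinct $n$-th roots of unity. Hence $2\pi/n\le2\pi\sqrt\beta$, that is, $n\sqrt\beta\ge1$.

If $q\ge n$, then (3) holds because $h\le2$. If $q<n$, the distribution of $\phi=\arg F^q$ is invariant under a rotation of order $n/\gcd(n,q)\ge2$. Lemma 7 applies on the underlying graph with $u=v=2\pi\|q\tau\|+q\pi\sqrt\beta$. It gives $h\le4u/\pi$, which is (3).

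**The bound on $|z|$.** By Dirichlet's approximation theorem, there is an integer $1\le q\le16/h$ with $\|q\tau\|\le h/16$. Then (3) gives $h/2\le64\sqrt\beta/h$. So $\beta\ge h^4/2^{14}$.

**Optimality.** For $d,k\ge2$, take the Cayley digraph of $\mathbb Z_{k^2}\times\mathbb Z_{d-1}$ with the $d$ generators
$$(k+1,0)\qquad\text{and}\qquad(k,j),\quad j\in\mathbb Z_{d-1}.$$
Their differences generate the group. So no nontrivial character is constant on the generators, and the digraph is strongly connected and aperiodic.

The character $(x,j)\mapsto e^{2\pi ix/k^2}$ gives an eigenvalue $z\neq1$ with
$$d|z|=|d-1+e^{2\pi i/k^2}|\ge d-\frac{2\pi^2}{k^4}.$$

For $0\le u,v<k$ we have
$$(uk+v,\,j)=v(k+1,0)+(u-v)(k,0)+(k,j)-(k,0).$$
So the underlying graph has diameter at most $2k$. We finish with the standard averaging argument for Cayley graphs. For any set $S$ and any group element $w$, we have $|(S+w)\setminus S|\le2k|\partial S|$. If $|S|\le N/2$, the average of the left side over $w$ is at least $|S|/2$. Hence $h\ge1/(4k)$, and
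$$1-|z|\le\frac{512\pi^2h^4}{d}.$$
The bound already proved shows that $h\to0$ as $k\to\infty$. So the order $h^4/d$ is attained for every $d\ge2$ and for arbitrarily small $h$. ∎
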